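\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{{\EuScript X}}
\newcommand{\J}{{\EuScript J}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\CH}{\C\mathrm{H}}
\newcommand{\FP}{\F\mathrm{P}}
\newcommand{\FH}{\F\mathrm{H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
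\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Hypersurfaces with two distinct principal curvatures]{Hypersurfaces in symmetric spaces with two distinct principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the nonflat complex space forms, only $\CP^2$ and $\CH^2$ contain hypersurfaces with $g=2$ distinct principal curvatures that are not constant. We complete the local classification for $g\le 2$ in the symmetric spaces of rank one. Each quaternionic or Cayley plane contains a 2-parameter family with nonconstant principal curvatures, and there are no other new examples. We also classify the hypersurfaces with $g\le 2$ constant principal curvatures in every irreducible symmetric space. In rank at least two there are none in compact type, and in noncompact type they are the open subsets of the horospheres defined by minuscule coweights.
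\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $g$ denote the number of distinct principal curvatures of a hypersurface. Cecil and Ryan \cite{CR} and Montiel \cite{montiel} proved that hypersurfaces with $g\le2$ in $\CP^n$ or $\CH^n$ are open subsets of homogeneous ones when $n\ge3$. Answering a question in \cite{nrsurvey}, Ivey and Ryan \cite{IR} and D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira \cite{DDV} showed that this fails for $n=2$, and determined the exceptions. Here we take up the problem in an arbitrary irreducible symmetric space.

We begin by settling it in rank one (Corollary \ref{rankone}). The quaternionic and Cayley planes, projective and hyperbolic, contain inhomogeneous hypersurfaces with $g=2$, with multiplicities $(4,3)$ and $(8,7)$ respectively. These are governed by the same system of ordinary differential equations as in the complex planes.

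We then turn to higher rank. Theorem \ref{higher} states that \emph{a hypersurface with $g\le 2$ constant principal curvatures in an irreducible symmetric space of rank at least two is an open subset of a minuscule horosphere}, in the sense of section \ref{models}. In particular, the ambient space must be noncompact. We assume neither completeness nor any compatibility between the shape operator and the ambient curvature, and the proof does not use the list of symmetric spaces. The main idea is that, when the shape operator is invertible, the algebraic consequences of the Gauss and Codazzi equations can be continued analytically to \emph{every} normal direction. It then suffices to refute them in the direction of a longest root. We have not been able to treat nonconstant principal curvatures in higher rank.

\begin{remark}
Hypersurfaces with $g\le2$ in quaternionic space forms were studied by Mart\'inez and P\'erez \cite{MP} and by Ortega and P\'erez \cite{OP}, and in rank one we claim novelty only for the planes. Murphy \cite{murphy} treated curvature-adapted hypersurfaces with constant principal curvatures in the Cayley planes.

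In general rank, the closest earlier result known to us is due to Chen and Verstraelen \cite{CV}. They showed that only real and complex space forms, among irreducible symmetric spaces, contain a hypersurface $M$ with a constant principal curvature of multiplicity at least $\dim M-1$. Hopf hypersurfaces with constant principal curvatures in the complex quadric and its dual are studied in \cite{LTY1,LTY2}, and Einstein hypersurfaces of irreducible symmetric spaces are classified in \cite{NP}.
\end{remark}

Hypersurfaces are smooth and connected throughout. The ambient space $\X$ is a simply connected irreducible Riemannian symmetric space of nonconstant curvature. We put $\ep=1$ for compact type and $\ep=-1$ for noncompact type, and scale the metric so that the largest absolute value of the sectional curvature is $4$. Standard facts about roots may be found in \cite{helgason}.

\section{Basic equations and model hypersurfaces}\label{basic}

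Let $M\subset\X$ have local unit normal $\xi$ and shape operator $AX=-\widetilde\nabla_X\xi$. Let $R$ be the curvature tensor of $\X$, and write
$$R(X,Y,Z,W)=\<R(X,Y)Z,W\>,\qquad K(X,Y)=R(X,Y,Y,X).$$
Since $\X$ is symmetric and irreducible, each $R(X,Y)$ is a derivation of $R$, and $K(X,Y)=0$ implies $R(X,Y)=0$. For vectors orthogonal to $\xi$ we define
$$\Lambda X=R(X,\xi)\xi,\qquad \Lambda[X]=\<\Lambda X,X\>,\qquad C(X,Y,Z)=R(X,Y,Z,\xi),$$
and we let $\Phi(X,Y)$ be the component of $R(Y,\xi)X$ orthogonal to $\xi$. The symmetries of $R$ give
\begin{equation}\label{CPhi}
C(X,Z,Y)=\<\Phi(X,Y),Z\>,\qquad C(X,Y,Z)=\<\Phi(X,Y)-\Phi(Y,X),Z\>.
\end{equation}
The Codazzi equation is $\<(\nabla_XA)Y-(\nabla_YA)X,Z\>=C(X,Y,Z)$. Because $R$ is parallel,
\begin{equation}\label{dC}
(\nabla_WC)(X,Y,Z)=\<AW,X\>\<\Lambda Y,Z\>-\<AW,Y\>\<\Lambda X,Z\>-R(X,Y,Z,AW).
\end{equation}

When $g=2$ we denote the principal curvatures by $\lambda,\mu$, the principal distributions by $D_1,D_2$, and the projections onto them by $\Pi_1,\Pi_2$. We put
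$$\delta=\lambda-\mu,\qquad p=\lambda\delta,\qquad p'=-\mu\delta.$$
For sections $X,Y,W$ of $D_1$ and $U,V$ of $D_2$, the Codazzi equation reads
\begin{align}
C(X,W,Y)&=(X\lambda)\<W,Y\>-(W\lambda)\<X,Y\>,\label{cod1}\\
\delta\<\nabla_XY,U\>&=\<\Phi(X,Y),U\>+(U\lambda)\<X,Y\>,\label{cod2}\\
\delta\<\nabla_UX,V\>&=\<\Phi(U,V),X\>+(X\mu)\<U,V\>,\label{cod3}
\end{align}
together with the analogue of \eqref{cod1} on $D_2$.

Thus $\nabla A$ is determined by $d\lambda$, $d\mu$ and the 2-jet $(x,\xi,A)$. This gives a \emph{uniqueness principle}. Suppose that on two hypersurfaces $d\lambda$ and $d\mu$ are the same smooth functions of the 2-jet. Then their lifts to the space of 2-jets are integral manifolds of one field of $(\dim M)$-planes. If they share a 2-jet, they therefore coincide near that point.

\begin{lemma}\label{fundamental}
Suppose that $g=2$ and that $\lambda,\mu$ are constant. Then
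\begin{equation}\label{A0}
\Phi(D_1,D_1)\subset D_2,\qquad \Phi(D_2,D_2)\subset D_1.
\end{equation}
For $X,Y\in D_1$ we have
\begin{multline}\label{A1}
p\bigl(K(X,Y)-|X|^2\Lambda[Y]+\<X,Y\>\<\Lambda X,Y\>\bigr)\\
=2|\Phi(X,Y)|^2-\<\Phi(X,Y),\Phi(Y,X)\>-\<\Phi(X,X),\Phi(Y,Y)\>,
\end{multline}
\begin{equation}\label{A2}
p\bigl(|Y|^2\Lambda[X]-|X|^2\Lambda[Y]\bigr)=2|\Phi(X,Y)|^2-2|\Phi(Y,X)|^2,
\end{equation}
and the same two identities hold on $D_2$ with $p'$ in place of $p$. For $X\in D_1$ and $U\in D_2$,
\begin{multline}\label{A3}
2|R(X,U)\xi|^2+2(p+p')K(X,U)\\
=p|X|^2\Lambda[U]+p'|U|^2\Lambda[X]+pp'|X|^2|U|^2.
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{cod1}, $C$ vanishes on each $D_i$, which is \eqref{A0}. Differentiating $C(X,Y,Y)=0$ along $X$ and using \eqref{cod2} gives
\begin{multline*}
-\delta(\nabla_XC)(X,Y,Y)\\
=C(\Phi(X,X),Y,Y)+C(X,\Phi(X,Y),Y)+C(X,Y,\Phi(X,Y)).
\end{multline*}
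By \eqref{CPhi} and \eqref{dC} this is \eqref{A1}. Interchanging $X,Y$ and subtracting gives \eqref{A2}.

Now let $X\in D_1$ and $U\in D_2$ be unit vectors. Differentiating $(A-\lambda)(A-\mu)=0$ twice, we get
$$\delta\<(\nabla^2_{X,X}A)U,U\>=2|(\nabla_XA)U|^2,\qquad
\delta\<(\nabla^2_{U,U}A)X,X\>=-2|(\nabla_UA)X|^2.$$
The vectors $(\nabla_XA)U\in D_1$ and $(\nabla_UA)X\in D_2$ are orthogonal, and their difference is $-R(X,U)\xi$. Writing $K=K(X,U)$, the Ricci identity and the Gauss and Codazzi equations give
\begin{align*}
-\delta(K+\lambda\mu)&=\<(\nabla^2_{X,U}A-\nabla^2_{U,X}A)U,X\>\\
&=\tfrac2\delta|R(X,U)\xi|^2+(\nabla_XC)(U,X,U)-(\nabla_UC)(X,U,X)\\
&=\tfrac2\delta|R(X,U)\xi|^2+\lambda(K-\Lambda[U])-\mu(K-\Lambda[X]).
\end{align*}
Multiplying by $\delta$ yields \eqref{A3}, since $p+p'=\delta^2$.
\end{proof}

Identity \eqref{A3} is a version of Cartan's formula. The Gauss equation is used in a similar way for complex space forms in \cite{BD}.

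\subsection{Long normal vectors}
Identify a tangent space of $\X$ with the summand $\fp$ in the Cartan decomposition of the \emph{compact} Lie algebra belonging to $\X$ or to its dual. Then $\ep R(X,Y)Z=-[[X,Y],Z]$. If $\fa\subset\fp$ is maximal abelian, with root spaces $\fp_\alpha$, then
\begin{equation}\label{roots}
R(X,H)H'=\ep\,\alpha(H)\alpha(H')X\qquad(H,H'\in\fa,\ X\in\fp_\alpha).
\end{equation}
The root system is irreducible and is not $A_1$, and its longest roots have length $2$.

Call a unit vector $\xi\in\fa$ \emph{long} if $2\xi$ is a root. In that case $\alpha(\xi)\in\{0,\pm1\}$ for every root $\alpha\neq\pm2\xi$. Hence
$$\xi^\perp=\fh\oplus\fv\oplus\fz,$$
where $\ep\Lambda$ equals $0$, $1$, $4$ on the respective summands. The spaces $\fv$ and $\fz$ are nonzero. We have $\fh=0$ exactly in rank one, where every unit vector is long. We put $\fe=\fh\oplus\fz$, and we always decompose vectors of $\fe$ as $E=H+Z$, $E'=H'+Z'$, and so on.

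\begin{lemma}\label{long}
Let $\xi$ be long. For $H\in\fh$ and $Z\in\fz$ there are operators $Q_H$ (symmetric) and $J_Z$ (skew) on $\fv$, linear in $H$ and $Z$, with
$$J_Z^2=-|Z|^2,\qquad Q_HJ_Z=-J_ZQ_H,\qquad \|Q_H\|\le\sqrt3\,|H|,$$
and with the following properties. For $Y,Y'\in\fv$, define $q(Y,Y')\in\fh$ and $j(Y,Y')\in\fz$ by
$$\<q(Y,Y'),H\>=\<Q_HY,Y'\>,\qquad \<j(Y,Y'),Z\>=\<J_ZY,Y'\>,$$
and write $q(Y)=q(Y,Y)$. Then $R(H,Z)=0$, and
\begin{gather}
\ep\,\Phi(E+Y,E'+Y')=(J_Z-Q_H)Y'+2J_{Z'}Y+q(Y,Y')+j(Y,Y'),\label{Phi}\\
R(E,Y)=R((Q_H+J_Z)Y,\xi),\qquad \ep K(E,Y)=|(Q_H+J_Z)Y|^2.\label{KEY}
\end{gather}
For orthonormal $Y,Y'\in\fv$,
\begin{equation}\label{KYY}
\ep K(Y,Y')=1+3|j(Y,Y')|^2+\<q(Y),q(Y')\>-|q(Y,Y')|^2.
\end{equation}
Finally, the involution equal to $-1$ on $\fv$ and to $1$ on $\R\xi\oplus\fe$ preserves $R$.
\end{lemma}

\begin{proof}
We may assume $\ep=1$. The involution is the restriction of $\exp(\pi\ad\xi)$ to $\fp$. If a root $\alpha$ is orthogonal to $\xi$, then $\alpha\pm2\xi$ is too long to be a root. Hence $[\fh,\fz]=0$, and $R(E',\xi)E\in\R\xi$.

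For unit $Z$, it follows that $\xi$, $Z$ and $[Z,\xi]$ span a copy of $\mathfrak{su}(2)$. On its module $\fv\oplus[\xi,\fv]$ the eigenvalues of $\ad\xi$ are $\pm\sqrt{-1}$. So $\ad\xi$ and $\ad Z$ are anticommuting complex structures on this module, and both commute with $\ad H$. Put $Q_H=\ad\xi\ad H$ and $J_Z=\ad\xi\ad Z$ on $\fv$. The two algebraic relations follow, and so do
$$R(Y,\xi)E=(J_Z-Q_H)Y,\quad R(E,\xi)Y=2J_ZY,\quad R(E,Y)\xi=(Q_H+J_Z)Y.$$
The first two of these give \eqref{Phi}. The third gives \eqref{KEY}, because $[E,Y]\in[\xi,\fv]$. Choosing $\fa$ to contain $\xi$ and $H$, we see that the eigenvalues of $Q_H$ are numbers $-\alpha(H)$ with $\alpha(\xi)=1$ and $|\alpha|\le2$. This gives the bound on $\|Q_H\|$.

For \eqref{KYY}, put $k=R(Y,\xi)$, $q=q(Y,Y')$ and $j=j(Y,Y')$. Then $kY=q(Y)-\xi$, $kY'=q-j$ and $k\xi=Y$. By \eqref{CPhi}, the identity $(k\cdot R)(Y,Y',Y',\xi)=0$ becomes
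$$-1-\<q(Y),q(Y')\>+(|q|^2-|j|^2)-2|j|^2+K(Y,Y')=0.\qedhere$$
\end{proof}

Given an orthogonal splitting $\xi^\perp=D_1\oplus D_2$, put $\fe_i=\fe\cap D_i$, $\fv_i=\fv\cap D_i$ and $\fz_i=\fz\cap D_i$. A \emph{mixed pair with angle} $\phi\in(0,\pi/2)$ consists of unit vectors $E\in\fe$ and $V\in\fv$ such that
\begin{equation}\label{mixed}
X=cE+sV\in D_1,\qquad U=-sE+cV\in D_2.
\end{equation}
Here and below $c=\cos\phi$ and $s=\sin\phi$. By the usual theory of principal angles between subspaces, $\xi^\perp$ is the orthogonal sum of $\fe_1,\fe_2,\fv_1,\fv_2$ and of planes spanned by mixed pairs.

\subsection{The model hypersurfaces}\label{models}
The following homogeneous hypersurfaces have $g=2$.

\begin{itemize}
\item \emph{Type $A$ hypersurfaces} in $\FP^n$ and $\FH^n$, for $\F=\C,\HH,\OO$. These are the geodesic spheres, the horospheres, and the tubes about $\FH^{n-1}\subset\FH^n$. The shape operator is $\mu$ on $\fv$ and $\mu-\ep/\mu$ on $\fz$. Here $\mu=\cot r$ if $\ep=1$, and $\mu=\coth r$, $1$ or $\tanh r$ if $\ep=-1$. Up to orientation, every $\mu\ne0$ occurs.
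\item \emph{Minuscule horospheres}, when $\ep=-1$ and the rank is at least two. A horosphere whose normal $\xi$ points to its center has $A=\sqrt{-\Lambda}$. Its principal curvatures are therefore $0$ and the numbers $|\alpha(\xi)|$. We call it minuscule if the nonzero $|\alpha(\xi)|$ are all equal, that is, if $\xi$ is a multiple of a minuscule coweight. Such horospheres exist exactly when the restricted root system is of type $A_r$, $B_r$, $C_r$, $D_r$, $E_6$ or $E_7$.
\end{itemize}

\section{The curvature-adapted case}\label{adapted}

In sections \ref{adapted}--\ref{calc}, $\X$ is $\FP^n$ or $\FH^n$ with $n\ge2$ and $\F=\HH$ or $\OO$, and $d=\dim_\R\F$. Thus $\fe=\fz$, $\dim\fz=d-1$ and $\dim\fv=d(n-1)$. We say that $M$ is \emph{curvature-adapted} at a point if $A\Lambda=\Lambda A$ there. When $g=2$ this means that there is no mixed pair.

Let $u_1=\Pi_1\nabla\lambda$ and $u_2=\Pi_2\nabla\mu$, except that we put $u_i=0$ if $\dim D_i=1$. By \eqref{CPhi}, \eqref{cod1} and \eqref{Phi},
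\begin{equation}\label{cubic}
3\ep\,\Pi_iJ_ZY=\<u_i,X\>X-|X|^2u_i\qquad\text{for }X=Z+Y\in D_i.
\end{equation}
In particular,
\begin{equation}\label{parallel}
u_i\ne0\quad\Longrightarrow\quad \fz_i\oplus\fv_i\subset\R u_i.
\end{equation}
On an umbilic open set the same formulas would hold with $D_1=TM$, giving first $u_1=0$ and then $J_ZY=0$ for all $Z,Y$. So there is no umbilic open set.

The connection $\widetilde\nabla_W+R(\Lambda^{-1}AW,\xi)$ along $M$ preserves the metric, $R$ and $\xi$. It therefore restricts to a connection $\nabla^0$ on $TM$ for which $\fz$, $\fv$ and $J$ are parallel. Explicitly,
\begin{equation}\label{nabla0}
\begin{gathered}
\nabla^0_WX=\nabla_WX+\Psi(X,AW),\\
\Psi(Z+Y,Z'+Y')=J_ZY'+\tfrac12J_{Z'}Y+j(Y,Y').
\end{gathered}
\end{equation}

\begin{theorem}\label{thmadapted}
A curvature-adapted hypersurface in $\X$ with $g=2$ is an open subset of a type $A$ hypersurface.
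\end{theorem}

\begin{proof}
We have $D_i=\fz_i\oplus\fv_i$. So $u_i=0$ by \eqref{parallel}, and then \eqref{cubic} gives $J_Z\fv_i\subset\fv_{3-i}$ for $Z\in\fz_i$.

It is impossible for all the $J_Z$ to interchange $\fv_1$ and $\fv_2$. Indeed, for an orthonormal basis of $\fz$, the product of the corresponding operators has an odd number $d-1$ of factors and equals $\pm I$. If $\fz_1$ and $\fz_2$ were both nonzero, then $\dim\fv_1=\dim\fv_2$ and all the $J_Z$ would interchange them. So we may assume $\fz\subset D_1$ and $D_2=\fv_2$. Since $J_Z\fv_1\subset\fv_2$, the same observation shows that $\<J_ZV,U\>\ne0$ for some $Z\in\fz$ and $U,V\in D_2$.

For sections $Z$ of $\fz$ and $U$ of $D_2$ we have $\<\nabla^0_WZ,U\>=0$. Taking $W=Z$ and using \eqref{cod2} gives $U\lambda=0$, so $\lambda$ is constant. Taking $W=V\in D_2$ and using \eqref{cod3} gives
$$(Z\mu)\<V,U\>+(\ep+\mu\delta)\<J_ZV,U\>=0.$$
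The skew part shows that $\mu\delta=-\ep$. Thus $\mu$ is constant, $\lambda=\mu-\ep/\mu$ and $p'=\ep$.

Suppose that $\fv_1$ contains a unit vector $Y$, and let $Z\in\fz$ be a unit vector. Then \eqref{A2} for $Z,Y$ gives $3\ep p=2-8$, so $p=-2\ep$. For $U=J_ZY\in D_2$ we have $|R(Y,U)\xi|=2$ and $K(Y,U)=4\ep$. So \eqref{A3} reads $8-8=-2+1-2$, which is absurd. Hence $D_1=\fz$ and $D_2=\fv$. The 2-jet of $M$ is that of a type $A$ hypersurface, and the uniqueness principle applies.
\end{proof}

\section{The non-adapted case}\label{nonadapted}

\begin{prop}\label{algprop}
Suppose that $g=2$ and that $M$ is not curvature-adapted at a point. Then $n=2$, and after relabelling there are a unit vector $Y\in\fv$ and an angle $\phi\in(0,\pi/2)$ such that
\begin{equation}\label{flag}
\begin{aligned}
D_1&=\R Y\oplus\{X_Z:Z\in\fz\},& X_Z&=cZ+sJ_ZY,\\
D_2&=\{U_Z:Z\in\fz\},& U_Z&=-sZ+cJ_ZY.
\end{aligned}
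\end{equation}
Moreover, $u_1=3\ep sc\,Y$ and $u_2=0$.
\end{prop}

\begin{proof}
Let $(Z_a,V_a)$, $1\le a\le k$, be the mixed pairs in a decomposition of $\xi^\perp$, so that $1\le k\le d-1$. Write $J_a=J_{Z_a}$, and let $X_a,U_a$ be as in \eqref{mixed}. Applying \eqref{cubic} to $X_a$ and to $U_a$ and subtracting gives
\begin{equation}\label{uu}
3\ep c_as_aJ_aV_a\equiv u_2-u_1\quad\bmod\ Z_a,V_a.
\end{equation}
So $u_1$ and $u_2$ do not both vanish.

Suppose that both are nonzero. By \eqref{parallel}, the odd number $dn-1-2k$ is at most $2$, so it is $1$. As $\dim\fv>\dim\fz$, we may assume that $\fv_1=\R u_1$ and $\fz_1=\fz_2=\fv_2=0$. Then $k=d-1\ge2$. By \eqref{uu} the $\fz$-component of $u_2-u_1$ is parallel to every $Z_a$, so it is zero. Hence $u_2\in\fv_2=0$, a contradiction.

We may therefore assume $u_1\neq0=u_2$. Polarizing \eqref{cubic} on $D_2$ gives
\begin{equation}\label{polar}
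J_ZY'+J_{Z'}Y''\in\fv_1\qquad\text{whenever } Z+Y'',\ Z'+Y'\in D_2.
\end{equation}
In particular $J_aV_a\in\fv_1$. So \eqref{parallel} shows that $\fv_1=\R u_1$ and $\fz_1=0$. Put $Y=\ep u_1/|u_1|$. Then \eqref{uu} gives $V_a=J_aY$ and $u_1=3\ep c_as_aY$.

If $V\in\fv_2$, then \eqref{polar} for $U_a$ and $V$ gives $J_aV\in\R Y$. So $V\in\R V_a$, and hence $V=0$. Therefore $d(n-1)=k+1\le d$, which forces $n=2$ and $k=d-1$. Finally, \eqref{polar} for $U_a$ and $U_b$ with $a\ne b$ gives $(s_ac_b-s_bc_a)J_aJ_bY\in\R Y$. Since $J_aJ_bY\perp Y$, all the angles are equal.
\end{proof}

The isotropy group is transitive on the pairs $(\xi,Y)$. So the numbers $(\lambda,\mu,\phi)$ determine the 2-jet of such a hypersurface up to congruence.

\begin{theorem}\label{necess}
Let $M$ have $g=2$ and be nowhere curvature-adapted. Then the derivatives of $\lambda,\mu,\phi$ vanish in the directions orthogonal to $Y$, and
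\begin{equation}\label{odesys}
\begin{aligned}
Y\lambda&=3\ep\sin\phi\cos\phi,\\
Y\mu&=\bigl(\mu(\lambda-\mu)+\ep(1-3\sin^2\phi)\bigr)\cot\phi,\\
Y\phi&=\lambda+\frac{\ep(3\cos^2\phi-1)}{\lambda-\mu}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{constructor}
Let $\X=\FP^2$ or $\FH^2$, and let $\lambda_0\ne\mu_0$ and $\phi_0\in(0,\pi/2)$ be given. Then there is a hypersurface with $g=2$ which is nowhere curvature-adapted and has $(\lambda,\mu,\phi)=(\lambda_0,\mu_0,\phi_0)$ at some point.
\end{theorem}

Both theorems are proved in section \ref{calc}. Together with the uniqueness principle, they show that each trajectory $T$ of \eqref{odesys} determines a hypersurface $M_T$, locally and up to congruence. The trajectories form a 2-parameter family, and $\lambda$ is strictly monotone along each of them. After a change of variables, \eqref{odesys} is the system obtained for the complex planes in \cite{DDV}.

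\begin{corollary}\label{rankone}
Let $M$ be a hypersurface with $g\le2$ in $\FP^n$ or $\FH^n$, where $\F=\HH$ or $\OO$ and $n\ge2$. Each point of an open dense subset of $M$ has a neighborhood congruent to an open subset of one of the following:
\begin{enumerate}
\item a type $A$ hypersurface;
\item when $n=2$, a hypersurface $M_T$, whose principal curvatures are nonconstant and have multiplicities $d$ and $d-1$.
\end{enumerate}
All of these occur. If the principal curvatures of $M$ are constant, then $M$ is an open subset of a type $A$ hypersurface.
\end{corollary}

\begin{proof}
The set where $g=2$ is open and dense. Apply Theorem \ref{thmadapted} to the interior of its curvature-adapted part, and Theorems \ref{necess} and \ref{constructor} to the open subset where $A\Lambda\ne\Lambda A$. The latter subset is empty if $\lambda$ and $\mu$ are constant.
\end{proof}

With \cite{CR,montiel,IR,DDV}, this completes the local classification in the rank one spaces of nonconstant curvature.

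\section{Connection calculations}\label{calc}

\begin{proof}[Proof of Theorem \ref{necess}]
Proposition \ref{algprop} already gives the formula for $Y\lambda$, as well as $X_Z\lambda=U_Z\mu=0$.

Write $\bar Z=J_ZY$, so that $\fv=\R Y\oplus\{\bar Z:Z\in\fz\}$. The form $\<J_Z\bar Z',\bar Z''\>$ is alternating. It defines a cross product on $\fz$, with
$$J_Z\bar Z'=-\<Z,Z'\>Y+\overline{Z\times Z'},\qquad j(\bar Z,\bar Z')=Z\times Z',\qquad j(Y,\bar Z)=Z.$$
There is a $\fz$-valued 1-form $\omega$ with $\nabla^0_WY=\overline{\omega(W)}$. Differentiating \eqref{flag} gives
\begin{align}
\<\nabla^0_WY,U_Z\>&=c\<\omega(W),Z\>,\label{w1}\\
\<\nabla^0_WX_{Z'},U_{Z''}\>&=(W\phi)\<Z',Z''\>+sc\<Z'\times\omega(W),Z''\>.\label{w2}
\end{align}
We evaluate the left-hand sides by means of \eqref{cod2}, \eqref{cod3} and \eqref{nabla0}. From \eqref{Phi} and \eqref{nabla0} we compute
\begin{align*}
\ep\Phi(X_Z,X_{Z'})&=-3sc\<Z,Z'\>Y-sU_{Z\times Z'},\\
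\ep\Phi(U_Z,U_{Z'})&=3sc\<Z,Z'\>Y+cX_{Z\times Z'},\\
\<\Psi(X_{Z'},U_Z),U_{Z''}\>&=c(c^2-\tfrac12s^2)\<Z'\times Z,Z''\>.
\end{align*}
Likewise $\<\Psi(X_{Z'},X_Z),U_{Z''}\>$ is a multiple of $\<Z'\times Z,Z''\>$. So \eqref{w2}, with $Z''=Z'$ and with $W=X_Z$ or $W=U_Z$, gives
$$\delta(X_Z\phi)|Z'|^2=(U_{Z'}\lambda)\<Z,Z'\>,\qquad
\delta(U_Z\phi)|Z'|^2=(X_{Z'}\mu)\<Z,Z'\>.$$
Take first $Z'\perp Z$ and then $Z'=Z$. It follows that $X_Z\phi$, $U_Z\phi$, $U_Z\lambda$ and $X_Z\mu$ all vanish.

What remains of \eqref{w2} for $W=U_Z$ says that
$$s\,\omega(U_Z)=\bigl(\ep/\delta+\mu(c^2-\tfrac12s^2)\bigr)Z.$$
Let $Z$ be a unit vector. Since $\Psi(Y,U_Z)=cZ-\frac12s\bar Z$, equation \eqref{w1} for $W=U_Z$ gives
$$c\<\omega(U_Z),Z\>=(3\ep sc+Y\mu)/\delta-\tfrac32\mu sc.$$
Comparing the last two displays yields the formula for $Y\mu$.

Finally, $\ep\Phi(Y,X_Z)=sZ+2c\bar Z$ and $\Psi(X_Z,Y)=U_Z$. So \eqref{w2} with $W=Y$ and $Z'=Z''=Z$ gives $Y\phi=\ep(2c^2-s^2)/\delta+\lambda$.
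\end{proof}

The construction below sweeps out a plane curve by an action of cohomogeneity two, an idea taken from \cite{DDV}.

\begin{proof}[Proof of Theorem \ref{constructor}]
We use the Jordan algebra model of $\X$; see \cite{baez} and \cite[\S19]{mostow}. Let $\J$ consist of the $3\times3$ matrices over $\F$ that are self-adjoint for the form $\operatorname{diag}(\ep,1,1)$. Then $\X$ is the orbit of $o=\operatorname{diag}(1,0,0)$ under $G=\operatorname{Aut}(\J)^0$, which acts by isometries. The commutator with any traceless skew-adjoint matrix is a derivation of $\J$.

For each unit $a\in\operatorname{Im}\F$, the subalgebras $\R\subset\R+\R a$ of $\F$ give totally geodesic real and complex planes $P\subset P_a\subset\X$. We denote the complex structure of $P_a$ by $v\mapsto av$. Let $e_0,e_1,e_2$ be the standard basis of $\R^3$, and identify $T_oP$ with the span of $e_1$ and $e_2$. For $\xi=e_1$ we have $\fz=(\operatorname{Im}\F)e_1$ and $J_{ae_1}e_2=ae_2$.

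Let $\Sigma$ be the symmetric operator on $T_oP$ with eigenvalues $\lambda_0$ and $\mu_0$ and corresponding eigenvectors
$$\cos\phi_0\,e_1+\sin\phi_0\,e_2,\qquad -\sin\phi_0\,e_1+\cos\phi_0\,e_2.$$
Its off-diagonal entry is nonzero. So $e_0$ is a cyclic vector for the real matrix
$$S=\begin{pmatrix}0&\ep\,e_1^{\mathsf T}\\ e_1&-\Sigma\end{pmatrix}\in\J.$$

Let $G_S\subset G$ be the stabilizer of $S$. For every real polynomial $B$ in $S$, the traceless part of $aB$ commutes with $S$. It therefore defines a Killing field $\kappa_{a,B}$ of $G_S$, which is tangent to $P_a$ along $P_a$. For $x\in P$ near $o$, the values of these fields at $x$ fill out the normal space of $P$, which is spanned by the spaces $aT_xP$. On the other hand, $G_S$ preserves the functions $\tr(x\circ S)$ and $\tr(x\circ S^2)$, whose differentials at $o$ are independent. So near $o$ the orbits of $G_S$ have codimension two and meet $P$ orthogonally.

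Let $\gamma$ be a short unit speed curve in $P$ through $o$, with unit normal $\xi$ in $P$. Near $o$ it sweeps out a hypersurface $M$ under $G_S$, whose normal along $\gamma$ is $\xi$. As $P$ is totally geodesic, $\gamma'$ is principal, and its principal curvature is the geodesic curvature of $\gamma$. A Killing field $\kappa$ tangent to $M$ satisfies $A\kappa=-\widetilde\nabla_\xi\kappa$. For $\kappa=\kappa_{a,B}$ this derivative can be computed in $P_a$. Consequently, at $x\in\gamma$,
$$A(av)=a\,\Sigma(x,\xi)v\qquad(v\in T_xP),$$
where $\Sigma(x,\xi)$ is a symmetric operator on $T_xP$. It depends smoothly on $(x,\xi)$, and does not depend on $a$ or otherwise on $\gamma$.

We claim that $\Sigma(o,e_1)=\Sigma$. Given $v\in T_oP$, choose a polynomial $B$ in $S$ with $Be_0=v$. Then $Be_1=BSe_0=Sv$, whose component in $T_oP$ is $-\Sigma v$. In the affine coordinates of $P_a$ centered at $o$, the field $\kappa_{a,B}$ therefore has value $av$ at $o$, and derivative $-a\Sigma v$ in the direction $e_1$. This proves the claim.

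Let $\lambda(x,\xi)$ be the simple eigenvalue of $\Sigma(x,\xi)$ near $\lambda_0$. Choose $\gamma$ to solve the second-order equation $\widetilde\nabla_{\gamma'}\gamma'=\lambda(\gamma,\xi)\xi$, with $\gamma(0)=o$, $\gamma'(0)=e_2$ and $\xi(0)=e_1$. Then $M$ has $g=2$ along $\gamma$, and hence everywhere by invariance. At $o$ its principal spaces are given by \eqref{flag} with $Y=e_2$ and $\phi=\phi_0$. After shrinking, $M$ is nowhere curvature-adapted.
\end{proof}

\section{Spaces of higher rank}\label{highersect}

\begin{theorem}\label{higher}
Let $\X$ be an irreducible symmetric space of rank at least two, and let $M\subset\X$ be a hypersurface with $g\le2$ constant principal curvatures. Then $\X$ is of noncompact type and $M$ is an open subset of a minuscule horosphere.
\end{theorem}

Thus no such hypersurface exists in compact type, or when the root system is $BC_r$, $G_2$, $F_4$ or $E_8$. Combining the theorem with Corollary \ref{rankone} and the known results for real and complex space forms (see \cite{nrsurvey,BD}), we obtain:

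\begin{corollary}
In any irreducible symmetric space, a hypersurface with at most two distinct constant principal curvatures is an open subset of a homogeneous hypersurface.
\end{corollary}

From now on the rank is at least two. It is useful to regard the conclusions of Lemma \ref{fundamental} as conditions on a single tangent space.

\begin{defn}
Fix real numbers $p,p'$. An orthogonal splitting $\xi^\perp=D_1\oplus D_2$ is \emph{admissible} if it satisfies \eqref{A0} and \eqref{A3}, and satisfies \eqref{A1} and \eqref{A2} on both $D_1$ and $D_2$.
\end{defn}

Given $\fa\ni\xi$, we put $\fa'=\fa\cap\xi^\perp\neq0$. We call a root \emph{oblique} if it is neither parallel nor orthogonal to $\xi$. Oblique roots exist because the root system is irreducible.

\begin{lemma}\label{twofacts}
Let $\xi$ be any unit vector.
\begin{enumerate}
\item If $W\perp\xi$ and $\Phi(\cdot,W)=0$, then $R(W,\xi)=0$. In particular, $\Phi\neq0$.
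\item Suppose a splitting is admissible with $p\ne0$, and $R(H,\xi)=0$ for some nonzero $H\in D_1$. Then $R(X,\xi)=0$ for all $X\in D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Phi(H,W)=0$ for all $H\in\fa'$, equation \eqref{roots} shows that $W$ has no component in an oblique root space. So $v=\Lambda W$ lies in the sum of the root spaces of the roots parallel to $\xi$.

Suppose that $v\neq0$. Then $R(W,\xi)$ generates the rotations in the plane spanned by $\xi$ and $v$, so the rotation by $\pi$ in that plane preserves $R$. This rotation acts on $\fa$ as the reflection in $\fa'$, and it fixes each oblique root space pointwise. By \eqref{roots} the reflection takes each oblique root $\alpha$ to $\pm\alpha$, which is impossible. Hence $v=0$, and so $R(W,\xi)=0$. If $\Phi$ vanished we would get $\Lambda=0$, whereas the Ricci curvature is nonzero.

(2) We have $\Phi(\cdot,H)=0$ and $\Lambda H=0$, so \eqref{A1} with $Y=H$ gives $K(X,H)=0$. Hence $R(X,H)=0$, and $\Phi(H,X)=0$ by the Bianchi identity. Now \eqref{A2} gives $\Lambda[X]=0$.
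\end{proof}

If $M$ had $g=1$, the Codazzi equation would give $\Phi=0$. So $g=2$, and Theorem \ref{higher} follows from the next three propositions.

\begin{prop}\label{zero}
If $\mu=0$, then $\ep=-1$ and $M$ is an open subset of a minuscule horosphere.
\end{prop}

\begin{proof}
Orient $M$ so that $\lambda>0$. Then $p=\lambda^2$ and $p'=0$.

\emph{The shape operator.} The trace of $\Phi$ over $\xi^\perp$ vanishes because $\X$ is Einstein. By \eqref{A0}, its trace over $D_2$ vanishes separately. Sum \eqref{A1} on $D_2$ over all pairs from an orthonormal basis $U_i$, and write $\Phi_{ik}=\Phi(U_i,U_k)$. We obtain
$$0=\sum_{i,k}\bigl(2|\Phi_{ik}|^2-\<\Phi_{ik},\Phi_{ki}\>\bigr)\ge\sum_{i,k}|\Phi_{ik}|^2.$$
So $\Phi(D_2,D_2)=0$.

Let $H\perp\xi$ satisfy $R(H,\xi)=0$, and put $H_i=\Pi_iH$. The skew operator $\Phi(\cdot,H_1)=-\Phi(\cdot,H_2)$ annihilates $D_2$, so it preserves $D_1$. By \eqref{A0} it also maps $D_1$ into $D_2$, so it is zero. Lemma \ref{twofacts}(1) now gives $R(H_1,\xi)=0$. If $H_1\neq0$, then Lemma \ref{twofacts}(2) gives $\Phi(D_1,D_1)=0$. With $\Phi(D_2,D_2)=0$ and \eqref{CPhi}, this forces $C=0$ and $\Phi=0$, which is false. Therefore $H\in D_2$.

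Now let $\fa$ be any maximal abelian subspace containing $\xi$. We have shown that $\fa'\subset D_2$, and that $\fp_\alpha\subset D_2$ when $\alpha\perp\xi$. From $\Phi(\fa',D_2)=0$ and \eqref{roots} we see that $\fp_\alpha\subset D_1$ when $\alpha$ is oblique. For such $\alpha$, apply \eqref{A3} to a unit $X\in\fp_\alpha$ and $U=H\in\fa'$ with $\alpha(H)\ne0$. The result is
$$\alpha(H)^2\alpha(\xi)^2+\ep\lambda^2\alpha(H)^2=0.$$
Hence $\ep=-1$ and $|\alpha(\xi)|=\lambda$. In summary,
\begin{equation}\label{horo}
A=\sqrt{-\Lambda}\quad\text{on $\fa'$ and on every $\fp_\alpha$ with $\alpha$ not parallel to $\xi$.}
\end{equation}

\emph{The Gauss map.} If $f$ is a polynomial on $\fp$ invariant under the connected isotropy group, its gradient at $\xi$ commutes with $\xi$. The tangential part of this gradient thus lies in $\ker A$, so $f(\xi)$ is constant on $M$. Therefore all the normals of $M$ lie in one orbit of the isometry group. It follows that the map $\Gamma$ sending $x\in M$ to the endpoint at infinity of the geodesic in the direction $\xi(x)$ is a smooth map into a flag manifold. The unit field $\Xi$ pointing to a fixed point at infinity satisfies $\widetilde\nabla_X\Xi=-\sqrt{-\Lambda}\,X$. So $d\Gamma(X)=0$ whenever $AX=\sqrt{-\Lambda}\,X$.

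Let $x$ lie in an open set where $\Gamma$ has constant rank, and let $F$ be the fiber through $x$. Identify $\X$ with an Iwasawa group, with Lie algebra $\fa\oplus\mathfrak n$, where $\xi(x)$ lies in the closed positive chamber of $\fa$. This group fixes $\Gamma(x)$. So along $F$ the normal $\xi$ agrees with the left-invariant field determined by $\xi(x)$.

No simple root is parallel to $\xi(x)$, for an adjacent simple root would then be negative on $\xi(x)$. By \eqref{horo}, the left-invariant fields from $\fa'$ and from the simple root spaces of $\mathfrak n$ are tangent to $F$ at every point of $F$. So are their iterated brackets. The simple root spaces generate $\mathfrak n$, so $\dim F=\dim M$.

Thus $d\Gamma=0$ on a dense subset of $M$, and $\Gamma$ is constant. Hence $M$ lies in a horosphere, which is minuscule because $g=2$.
\end{proof}

\begin{prop}\label{continuation}
If $\lambda\mu\neq0$, then for every unit vector $\xi_*\in T_x\X$, where $x\in M$, there is an admissible splitting of $\xi_*^\perp$, with the same nonzero $p,p'$ as for $M$.
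\end{prop}

\begin{proof}
Write $\xi_*=\cos t_*\,\xi(x)+\sin t_*\,T_0$, with $T_0\in T_xM$ a unit vector. For small $t$, solve
$$\gamma'=-A^{-1}T,\qquad \nabla_{\gamma'}T=0,\qquad \gamma(0)=x,\quad T(0)=T_0$$
on $M$. Then $\widetilde\nabla_{\gamma'}\xi=T$ and $\widetilde\nabla_{\gamma'}T=-\xi$. Identify the tangent spaces of $\X$ along $\gamma$ with $T_x\X$ by parallel transport. Then $R$ is constant, and $\xi(t)=\cos t\,\xi(x)+\sin t\,T_0$.

By \eqref{cod2} and \eqref{cod3}, the projections satisfy $\Pi_i'=[\Theta,\Pi_i]$. Here $\Theta$ is the skew operator determined by $\Theta\xi=\xi'$, $\Pi_i\Theta\Pi_i=0$ and
$$\delta\<\Theta X,U\>=-\lambda^{-1}\<\Phi(\Pi_1\xi',X),U\>-\mu^{-1}\<\Phi(\Pi_2\xi',U),X\>$$
for $X\in D_1$, $U\in D_2$. These formulas make sense for every $t\in\R$ and every orthogonal splitting of $\xi(t)^\perp$. They define a real analytic differential equation on a bundle of compact Grassmannians over $\R$. Our solution therefore extends analytically to all $t\in\R$. Admissibility is expressed by polynomial equations in $(\xi,\Pi_1,\Pi_2)$. These hold for small $t$ by Lemma \ref{fundamental}, so they hold at $t=t_*$.
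\end{proof}

\begin{prop}\label{nolong}
If $\xi$ is long and $pp'\ne0$, then $\xi^\perp$ has no admissible splitting.
\end{prop}

\begin{proof}
Admissibility is unchanged when $R,p,p'$ are all multiplied by $\ep$, so we may take $\ep=1$. It is also symmetric in $(D_1,p)$ and $(D_2,p')$. Suppose that an admissible splitting exists. We start with three observations.

First,
\begin{equation}\label{noh}
\fh\cap D_1=\fh\cap D_2=0.
\end{equation}
Indeed, if $\fh\cap D_1\neq0$, then $D_1\subset\fh$ by Lemma \ref{twofacts}(2). So $\fz\oplus\fv\subset D_2$, and $\Phi(Z,Y)=J_ZY$ contradicts \eqref{A0}.

Second, for $Y\in\fv_i$ we have $q(Y)=\Phi(Y,Y)\in\fh\cap D_{3-i}$. Hence
\begin{equation}\label{qnull}
q(Y)=0\qquad\text{for }Y\in\fv_i.
\end{equation}

Third, let $(E,V)$ be a mixed pair with $E=H+Z$, let $X,U$ be as in \eqref{mixed}, and put $L=(3J_Z-Q_H)V$. By \eqref{Phi} and \eqref{A0},
\begin{equation}\label{Lq}
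cs\,L+s^2q(V)\in D_2,\qquad -cs\,L+c^2q(V)\in D_1.
\end{equation}
These vectors are orthogonal, so $|L|=|q(V)|$. In particular, the bound $\|Q_H\|\le\sqrt3|H|$ and the relation $|H|^2+|Z|^2=1$ give
\begin{equation}\label{qzero}
q(V)=0\quad\Longrightarrow\quad Q_HV=3J_ZV\ \text{ and }\ |Z|^2\le\tfrac14.
\end{equation}

\medskip
\emph{Case 1: there is no mixed pair.} Then $\fe=\fe_1\oplus\fe_2$ and $\fv=\fv_1\oplus\fv_2$. Consider the principal angles between $\fe_1$ and $\fh$ inside $\fe$. Since $\fh\neq0$ and \eqref{noh} holds, there are unit vectors $H\in\fh$, $Z\in\fz$ and numbers $c,s>0$ with $c^2+s^2=1$ such that
$$E_1=cH+sZ\in D_1,\qquad E_2=-sH+cZ\in D_2.$$
Applying \eqref{A0} to $\Phi(Y,E_i)$ and $\Phi(E_i,Y)$ for $Y\in\fv_i$ shows that $J_Z$ and $Q_H$ map $\fv_1$ into $\fv_2$ and $\fv_2$ into $\fv_1$. So the symmetric operator $J_Z^{-1}Q_H$ preserves $\fv_1$, and $\fv_1\neq0$. Choose a unit $Y\in\fv_1$ with $Q_HY=\rho J_ZY$. Then $Y'=J_ZY\in\fv_2$ satisfies $Q_HY'=-\rho J_ZY'$.

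Put $u=\rho c$. By Lemma \ref{long},
$$K(E_1,Y)=(u+s)^2,\qquad \Phi(E_1,Y)=(s-u)Y',\qquad \Phi(Y,E_1)=2sY',$$
and $\Phi(E_1,E_1)=0$. Identity \eqref{A1} for $(E_1,Y)$ and for $(Y,E_1)$ gives
\begin{equation}\label{case1}
p\bigl((u+s)^2-1\bigr)=2u(u-s),\qquad p(u-s)(u+3s)=2s(u+3s).
\end{equation}
So one of the following holds:
\begin{itemize}
\item[(a)] $\rho c=-3s$, and $4s^2/p=(4s^2-1)/6$;
\item[(b)] $p(u-s)=2s$, and $4s^2/p=2\rho cs-2s^2$.
\end{itemize}
The pair $(E_2,Y')$ gives the same alternative, with $p'$ for $p$ and with $c$ and $s$ interchanged. Since $R(E_1,E_2)=R(H,Z)=0$, identity \eqref{A3} for $E_1,E_2$ says that
$$4s^2/p+4c^2/p'=-1.$$

If both pairs satisfy (a), the left side is $\frac13$. If the first satisfies (a) and the second (b), it is $-\frac{13}6-\frac{10}3s^2$; the opposite case is symmetric. So both satisfy (b), and $4\rho cs-2=-1$, that is, $4us=1$. The first equation of \eqref{case1} now reads $p(u-s)^2=2u(u-s)$. With $p(u-s)=2s\ne0$ this gives $u=s$, which contradicts (b).

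\medskip
\emph{Case 2: there is a mixed pair $(E,V)$, and $\fe_1$ or $\fe_2$ is nonzero.} We may assume that $0\neq E_1=H_1+Z_1\in\fe_1$, where $Z_1\ne0$ by \eqref{noh}. The $\fv$-components of the vectors of $D_1$ fill out $\fv'=\fv\cap\fv_2^\perp$, which contains $V$. Applying \eqref{A0} to $\Phi(\cdot,E_1)$ gives $J_{Z_1}\fv'\subset\fv_2$. Since $q(J_{Z_1}Y)=-|Z_1|^2q(Y)$, it follows from \eqref{qnull} that $q$ vanishes on $\fv'\times\fv'$. So $Q_HV\in\fv_2$, and \eqref{qzero} applies to $(E,V)$.

Write $Z=\zeta\hat Z$ with $\zeta\geq0$ and $|\hat Z|=1$, taking $\hat Z=Z_1/|Z_1|$ if $Z=0$. In either case $V'=J_{\hat Z}V$ lies in $\fv_2$. We have
\begin{equation}\label{VV}
Q_HV=3\zeta V',\qquad Q_HV'=3\zeta V,\qquad j(V,V')=\hat Z.
\end{equation}
Put $q=q(V,V')$, so that $|q|^2\le3$. For the orthonormal vectors $U,V'\in D_2$, Lemma \ref{long} gives
\begin{gather*}
\Phi(U,V')=4s\zeta V+c(q+\hat Z),\qquad \Phi(V',U)=2s\zeta V+c(q-\hat Z),\\
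\Phi(V',V')=0,\qquad K(U,V')=4s^2\zeta^2+c^2(4-|q|^2).
\end{gather*}
Identity \eqref{A2} becomes $p'(4\zeta^2-1)=24\zeta^2$. Since $\zeta^2\le\frac14$ and $p'\ne0$, this forces $p'<0$. Identity \eqref{A1} for $(U,V')$ becomes
$$p'\bigl(s^2(4\zeta^2-1)+c^2(3-|q|^2)\bigr)=24s^2\zeta^2+c^2(3+|q|^2).$$
Hence $p'(3-|q|^2)=3+|q|^2$, which forces $p'>0$. This is a contradiction.

\medskip
\emph{Case 3: $\fe_1=\fe_2=0$.} Now there are mutually orthogonal mixed pairs $(E_a,V_a)$ such that the $E_a=H_a+Z_a$ form a basis of $\fe$. Let $(E,V)$ be any one of them with $Z\ne0$.

We claim that $q(V)=0$. Otherwise \eqref{Lq} shows that
$$(E^*,V^*)=(q(V),-L)/|q(V)|$$
is a mixed pair with the same angle, and $E^*\in\fh$. Let $X^*,U^*$ be its vectors as in \eqref{mixed}. By \eqref{Phi},
$$\Phi(X,X^*)=cs\,L^*+s^2N,\qquad \Phi(U,U^*)=-cs\,L^*+c^2N,$$
where $L^*\in\fv$ and $N=q(V,V^*)+j(V,V^*)$. These vectors are orthogonal by \eqref{A0}. So $|L^*|=|N|$, and $|\Phi(X,X^*)|=s|N|$. The same argument applies with the two pairs interchanged, which leaves $|N|$ unchanged. Then \eqref{A2} gives $\Lambda[X]=\Lambda[X^*]$. This means that $Z=0$, a contradiction, and the claim follows.

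Write $Z=\zeta\hat Z$ with $|\hat Z|=1$, and put $z=\zeta^2$, $V'=J_{\hat Z}V$ and $q=q(V,V')$. By \eqref{qzero}, $0<z\le\frac14$ and \eqref{VV} holds. By Lemma \ref{long},
\begin{gather*}
R(X,U)=R(E,V)=4\zeta R(V',\xi),\\
\Phi(X,V')=-4c\zeta V+s(q+\hat Z),\qquad \Phi(U,V')=4s\zeta V+c(q+\hat Z).
\end{gather*}
Consequently, for $X'\in D_1$ and $U'\in D_2$,
\begin{align*}
\<R(X,U)\xi,R(X,U')\xi\>&=R(X,U,U',X)=-4\zeta\<\Phi(X,V'),U'\>,\\
\<R(X,U)\xi,R(X',U)\xi\>&=R(X,U,U,X')=4\zeta\<\Phi(U,V'),X'\>.
\end{align*}
Put $m=2(1+p+p')$. Polarize \eqref{A3} in $U$ and in $X$, taking for $U'$ and $X'$ the vectors of the other mixed pairs in our basis. We obtain
\begin{equation}\label{modE}
m(q+\hat Z)\equiv p\hat Z\equiv p'\hat Z\quad\bmod\ E.
\end{equation}
As $H\neq0$, the vector $\hat Z$ is not a multiple of $E$. Therefore $p'=p$, $m=2(1+2p)\ne0$, and $q\in\R H$.

Since $\<q,H\>=3\zeta$ and $|H|^2=1-z$, we have
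$$q=\frac{3\zeta}{1-z}H\equiv-\frac{3z}{1-z}\hat Z\quad\bmod\ E.$$
So \eqref{modE}, and \eqref{A3} for $X,U$ themselves, give
$$m(1-4z)=p(1-z),\qquad 16zm=p(1+4z+p).$$
Eliminating $m$ gives $p(1-4z)=16z-1$. Hence $z$ is determined by $p$, and is the same for all $a$ with $Z_a\neq0$. Substituting this and $m=2(1+2p)$ into the first equation gives
$$208z^2-47z+1=0.$$
The discriminant is $1377=81\cdot17$, so $z$ is irrational. But $\sum_a|Z_a|^2=\dim\fz$, so a positive integer multiple of $z$ is an integer. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
We have seen that $g=2$. If $\lambda\mu\neq0$, then Proposition \ref{continuation}, applied to a long vector $\xi_*$, contradicts Proposition \ref{nolong}. So one principal curvature is zero, and Proposition \ref{zero} applies.
\end{proof}

\end{document}
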